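\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Physical measures for Carath\'eodory equations]
{Finiteness of physical measures for Carath\'eodory differential equations with applications to almost periodic systems}
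\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipschitz Carath\'eodory equations in any dimension are considered over an aperiodic ergodic base flow with a periodic factor, such as the hull of an almost periodic, non-periodic function. In any trapping region, an arbitrarily small continuous forcing term is shown to produce finitely many attractors, each supporting an ergodic physical measure, whose basins contain almost every initial condition. These measures are stochastically stable. The linearized skew-product flow is defined over them, although the vector field is only Lipschitz, and its Lyapunov exponents are observed along almost every solution. As a consequence, the finiteness and stochastic stability assertions of Palis' conjecture hold for almost periodic differential equations.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the long-term behavior of almost every solution for a dense set of non-autonomous Carath\'eodory equations, in any dimension and with no assumption of hyperbolicity or monotonicity. The skew-product flow generated by such an equation goes back to Miller and Sell~\cite{MS} and Artstein~\cite{Art}. Longo, Novo and Obaya~\cite{LNO1,LNO2} proved its continuity for wide classes of non-linear equations and linearized it for certain vector fields which are not $C^1$. They proposed this framework as a meeting ground for topological dynamics and random dynamical systems. Two difficulties stand in the way of that program. First, there may be uncountably many ergodic measures, and none of them need describe an initial datum chosen at random. Second, a Lipschitz vector field need not be differentiable anywhere on the support of an invariant measure.

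For autonomous systems, the expected answer to the first difficulty is the conjecture of Palis~\cite{Pa1,Pa2}. It asserts that, for a dense set of systems, there are finitely many attractors, that they carry physical measures whose basins cover Lebesgue almost every point, and that they are stochastically stable. Positive results are known in dimension one (Kozlovski, Shen and van Strien~\cite{KSS}) and for special classes (Tsujii~\cite{Ts}), whereas the coexistence of infinitely many attractors is locally generic (Newhouse~\cite{New}, Berger~\cite{Ber}). We prove these assertions for almost periodic differential equations in every dimension, and remove the second difficulty at the same time. The perturbation is a forcing term depending only on time, and it introduces no new frequency unless the equation is periodic or autonomous.

Section~\ref{sec:main} contains the hypotheses and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:step} reduces the equation to a controlled map and studies the Markov chains obtained by adding bounded noise to the control. Each of them has finitely many ergodic stationary measures, but in general their number is unbounded as the noise tends to zero.

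Section~\ref{sec:link} shows how to prevent this growth. If the noise is replaced by a deterministic forcing which imitates it, then a new noise, however weak, obeys the bound on the number of stationary measures that held before. Section~\ref{sec:cont} proves that this replacement also preserves the rate of convergence of the time averages, over the whole half-line.

In Section~\ref{sec:proof} the replacement is iterated and the noise disappears in the limit. Section~\ref{sec:appl} gives the density statement, the generic ergodicity of forced incompressible flows, and an example.

The closest earlier results concern forcing terms which are really random. Finiteness of physical measures under independent absolutely continuous noise is proved by Ara\'ujo~\cite{Ara}, Markov chains in a stationary environment are studied by Cogburn~\cite{Cog}, and bounded mixing noises by Gao and Kuksin~\cite{GK}. These theories do not apply to an almost periodic forcing, whose past determines its future. For almost periodic equations, the structure theorems known to us require additional properties such as monotonicity (see Shen and Yi~\cite{SY}). Our successive approximations are in the spirit of Anosov and Katok~\cite{AK}, and of the constructions of ergodic skew-products by Glasner and Weiss~\cite{GW} and Nerurkar~\cite{Ner}. The stable pairs of Section~\ref{sec:link} are adapted from the work of Culik, Karhum\"aki and Kari~\cite{CKK} on synchronizing automata.

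Finally, we point out what is not proved. The forcing is smooth in time but only continuous on the base, so the autonomous conjecture does not follow. We obtain density rather than genericity, and we do not address the part of Palis' conjecture concerning generic finite-parameter families.

\section{Skew-product flows and physical measures}\label{sec:main}

We write $B_\rho$ for the closed ball of $\R^N$ with center $0$ and radius $\rho$, and $\N=\{0,1,\dots\}$. The following notions are those of~\cite{LNO1} with $p=1$, and results of that paper are numbered as in its arXiv version. The space $\LC$ consists of the Borel functions $f\colon\R\times\R^N\to\R^N$ such that, on each ball and for a.e.\ $t$,
\[
|f(t,x)|\le m(t),\qquad |f(t,x)-f(t,x')|\le l(t)\,|x-x'|,
\]
for some $m,l\in L^1_{loc}$. Convergence in $\mathcal T_D$ means convergence of $f(\cdot,x)$ in $L^1_{loc}$ for each $x$ in a countable dense set $D$. A subset of $\LC$ has \emph{$L^1_{loc}$-equicontinuous $l$-bounds} if, for each ball, the primitives of the functions $l$ can be taken equicontinuous on compact intervals. On such a subset, solutions depend continuously on the vector field and the initial datum, uniformly on compact intervals of existence~\cite[Theorem 5.8(i)]{LNO1}.

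We make three assumptions.
\begin{itemize}
\item[(H1)] $(t,\omega)\mapsto\omega{\cdot}t$ is a continuous flow on a compact metric space $\Omega$. The map $\omega\mapsto f_\omega\in(\LC,\mathcal T_D)$ is continuous, its image has $L^1_{loc}$-equicontinuous $l$-bounds, and $f_{\omega\cdot t}=f_\omega(t+\cdot,\cdot)$.
\item[(H2)] $\PP$ is an ergodic measure on $\Omega$ which is not concentrated on a periodic orbit. There are $h>0$ and a continuous map $\vartheta\colon\Omega\to\R/h\Z$ with $\vartheta(\omega{\cdot}t)=\vartheta(\omega)+t$.
\item[(H3)] $X\subset\R^N$ is a nonempty compact set, $\delta_0>0$, and the solutions of $\dot x=f_\omega(t,x)+b(t)$ starting in $X$ remain in $X$ for $t\ge0$, whenever $\omega\in\Omega$ and $\|b\|_\infty\le\delta_0$. Alternatively, every $f_\omega$ is $\Z^N$-periodic in $x$, $X=\T^N$ and $\delta_0=1$.
\end{itemize}

\begin{rmk}
Any compact hull of a function with $L^1_{loc}$-equicontinuous $l$-bounds satisfies (H1), by~\cite[Proposition 4.10]{LNO1}. If the hull is an almost periodic, non-periodic minimal flow, then (H2) holds with the Haar measure, $\vartheta$ being given by a nontrivial character. Any other base satisfies (H2) after multiplying it by an irrational flow on $\T^2$ and lifting the measure to an ergodic one. This covers autonomous and periodic equations.
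\end{rmk}

For $u\in C(\Omega,B_{\delta_0})$ we denote by $x(t,\omega,x_0)$ the solution of
\begin{equation}\label{eq:main}
\dot x=f_\omega(t,x)+u(\omega{\cdot}t),\qquad x(0)=x_0 .
\end{equation}
Then $\Pi_t(\omega,x_0)=(\omega{\cdot}t,x(t,\omega,x_0))$ is a continuous semiflow on $\Omega\times X$. Let $\ell$ be the normalized Lebesgue measure on $X$, which has nonempty interior by Proposition~\ref{prop:step}(ii). Unless another measure is named, ``almost every $(\omega,x_0)$'' refers to $\PP\otimes\ell$.

\begin{defn}
The \emph{basin} of an invariant probability measure $\nu$ is the set of points $(\omega,x_0)$ such that
\[
\lim_{T\to\infty}\frac1T\int_0^T\psi\big(\Pi_t(\omega,x_0)\big)\,dt=\int\psi\,d\nu\qquad\text{for all }\psi\in C(\Omega\times X).
\]
We say that $\nu$ is \emph{physical} if its basin has positive $\PP\otimes\ell$ measure.
\end{defn}

Replacing $h$ by $h/n$, we assume that $h\le1/4$ and that $\int_0^hl\le1/4$ for the $l$-bounds of all the $f_\omega$ on a ball containing a neighborhood of $X$ (for their global $l$-bounds if $X=\T^N$). Fix a smooth function $\kappa\colon\R\to[0,1]$ supported in $(0,h)$ with $c=\int\kappa>0$. The \emph{random perturbation of size $\zeta$} of~\eqref{eq:main} is obtained by adding $\zeta\sum_n\kappa(t-t_n)\,\xi_n$ to the right-hand side. Here $t_0<t_1<\cdots$ are the times $t\ge0$ with $\vartheta(\omega{\cdot}t)=0$, and the $\xi_n$ are independent and uniformly distributed in $B_1$.

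\begin{thm}\label{thm:main}
Assume {\rm (H1)--(H3)} and let $0<\delta\le\delta_0$. There is $u\in C(\Omega,\R^N)$ with $\|u\|_\infty<\delta$ such that~\eqref{eq:main} has finitely many physical measures $\nu^1,\dots,\nu^r$. They are ergodic, project onto $\PP$, and have the following properties.
\begin{itemize}
\item[(i)] Almost every $(\omega,x_0)$ belongs to the basin of some $\nu^i$, and its omega-limit set is the attractor $\supp\nu^i$.
\item[(ii)] For almost every $(\omega,x_0)$, with respect to $\PP\otimes\ell$ and to each $\nu^i$, the function $f_\omega(t,\cdot)$ is differentiable at $x(t,\omega,x_0)$ for a.e.\ $t\ge0$. The derivative $\partial x(t,\omega,x_0)/\partial x_0$ exists and is the principal matrix solution of
\[
\dot y=J_xf_\omega\big(t,x(t,\omega,x_0)\big)\,y .
\]
If $\chi^i_1\ge\dots\ge\chi^i_N$ are the Lyapunov exponents of this equation for $\nu^i$, then, for almost every $(\omega,x_0)$ in the basin of $\nu^i$ and $1\le p\le N$,
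\[
\limsup_{t\to\infty}\frac1t\log\Big\|\Lambda^p\,\frac{\partial x(t,\omega,x_0)}{\partial x_0}\Big\|=\chi^i_1+\dots+\chi^i_p .
\]
\item[(iii)] For small $\zeta>0$ there are measures $\nu^1_\zeta,\dots,\nu^r_\zeta$ such that, for almost every $(\omega,x_0)$ and almost every realization of the noise, the time averages of the random perturbation of size $\zeta$ converge to one of them. As $\zeta\to0$, $\nu^i_\zeta$ converges weakly to $\nu^i$, and the probability that the perturbed and the unperturbed solutions select the same index $i$ tends to $1$.
\end{itemize}
\end{thm}

The probability in (iii) refers to the initial condition and the noise together. The number $\delta$ is fixed until the end of Section~\ref{sec:proof}.

\section{The step map and its random perturbations}\label{sec:step}

Let $\Sigma=\vartheta^{-1}(0)$ and $Ss=s{\cdot}h$. The measure $\PP$ is the suspension of an $S$-ergodic probability measure $\mu$ on $\Sigma$, which has no atoms by (H2). Put $Z=\Sigma\times X$ and $m=\mu\otimes\ell$. We look for a forcing of the form
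\begin{equation}\label{eq:uv}
u(s{\cdot}t)=\kappa(t)\,v(s),\qquad s\in\Sigma,\quad 0\le t<h,
\end{equation}
with $v\in C(\Sigma,B_\delta)$. Such a function is continuous on $\Omega$ and smooth along the orbits.

For $z=(s,x)\in Z$ and a \emph{control} $a\in B_\delta$, let $x(t;z,a)$ be the solution of the equation with vector field $f_s+\kappa a$ starting at $x$, and put $\Phi(z,a)=x(h;z,a)$. Set $J_xf_s=0$ where the Jacobian does not exist. Let $\Psi(z,a)$ be the value at $h$ of the principal matrix solution of $\dot y=J_xf_s(t,x(t;z,a))\,y$. It lies in the compact set $\mathcal M$ of the invertible matrices with $\|M^{\pm1}\|\le2$. Let $\mathcal E$ be the set of $(z,a)$ such that $f_s(t,\cdot)$ fails to be differentiable at $x(t;z,a)$ for a set of $t\in[0,h]$ of positive measure.

The \emph{path space} is the compact metrizable space $\Y=Z\times(B_\delta\times\mathcal M)^{\N}$, with points $y=(z,(a_n,M_n)_{n\in\N})$. It carries the continuous map
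\[
G(y)=\big((Ss,\Phi(z,a_0)),(a_{n+1},M_{n+1})_{n\in\N}\big),
\]
and $z_n=(S^ns,x_n)$ denotes the first component of $G^n(y)$. Given $z$ and $\ba\in B_\delta^{\N}$, let $y(z,\ba)$ be the path with these controls and with $M_n=\Psi(z_n,a_n)$.

\begin{prop}\label{prop:step}
The following statements hold.
\begin{itemize}
\item[(i)] $\Phi$ is continuous. For $0\le t\le h$, the map $x\mapsto x(t;(s,x),a)$ and its inverse are $2$-Lipschitz.
\item[(ii)] The map $a\mapsto\Phi(z,a)$ is bi-Lipschitz, uniformly in $z$. The image of a closed ball in $B_\delta$ with center $a$ and radius $\rho$ contains the ball with center $\Phi(z,a)$ and radius $2c\rho/3$.
\item[(iii)] $\Psi$ and $\mathcal E$ are Borel, and for each $(s,a)$ the section of $\mathcal E$ is $\ell$-null. Outside $\mathcal E$, the solution is differentiable in $x$ and its derivative solves the variational equation on $[0,h]$.
\item[(iv)] If $\ba^k\to\ba$ in $B_\delta^{\N}$, then for each $s$ the paths $y((s,x),\ba^k)$ converge to $y((s,x),\ba)$ in $\ell$-measure.
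\end{itemize}
\end{prop}

\begin{proof}
(i) This follows from continuous dependence and Gronwall's inequality.

(ii) Let $e(t)=x(t;z,a)-x(t;z,a')$. Then $\sup|e|\le\frac14\sup|e|+c\,|a-a'|$, and hence $|e(h)-c\,(a-a')|\le\frac c3|a-a'|$. The assertions follow from this and the contraction principle. If $X=\T^N$ we argue in the lift, where the image has diameter less than $1$.

(iii) Let $F(\omega,x)=\lim_n n\int_0^{1/n}f_\omega(t,x)\,dt$, with value $0$ where the limit does not exist. This function is Borel. Lebesgue's differentiation theorem, applied to the $l$-bounds and to $f_\omega(\cdot,x)$ for $x\in D$, gives $F(\omega{\cdot}t,\cdot)=f_\omega(t,\cdot)$ for a.e.\ $t$. Expressing differentiability through rational increments, we see that $\Psi$ and $\mathcal E$ are Borel. The sections are null by (i) and the theorems of Rademacher and Fubini.

Outside $\mathcal E$, the error of the linear approximation of $f_s(t,\cdot)$ at $x(t;z,a)$ is at most $\eta_\rho(t)|e|$ for increments $|e|\le\rho$, where $\eta_\rho\le2l$ and $\eta_\rho\to0$ a.e.\ as $\rho\to0$. Dominated convergence and Gronwall's inequality give the last assertion.

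(iv) Fix $T$, and let $x^k(t)$ and $x^\infty(t)$ be the solutions on $[0,T]$ with controls $\ba^k$ and $\ba$. They are uniformly bi-Lipschitz functions of $x$, and $x^k\to x^\infty$ uniformly. The operators $g\mapsto g(t,x^k(t))$ are therefore uniformly bounded on $L^1([0,T]\times X)$. They converge on continuous functions, hence on all of $L^1$. Apply this to $g=J_xf_s$ and use Gronwall's inequality.
\end{proof}

Choose continuous functions $\psi_j\colon\Y\to[0,1]$, each depending on finitely many coordinates, whose span is dense in $C(\Y)$. Then
\[
d(\alpha,\beta)=\sum_{j\ge1}2^{-j}\Big|\int\psi_j\,d\alpha-\int\psi_j\,d\beta\Big|
\]
is a convex metric, bounded by $1$, for the weak convergence of probability measures on $\Y$. Let $E_n(y)$ be the average of the Dirac masses at $y,\dots,G^{n-1}y$. For a $G$-invariant measure $\alpha$, put
\[
\phi^p_n(y)=\log\|\Lambda^p(M_{n-1}\cdots M_0)\|,\qquad \lambda_p(\alpha)=\inf_{n\ge1}\frac1n\int\phi^p_n\,d\alpha .
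\]
The functions $\phi^p_n$ are continuous and subadditive, so $\lambda_p$ is upper semicontinuous. Moreover, $\phi^p_n\le\tau^{-1}\sum_{k<n}\phi^p_\tau\circ G^k+O(\tau)$ for every $\tau\ge1$, and hence
\begin{equation}\label{eq:upper}
E_n(y)\to\alpha\quad\Longrightarrow\quad\limsup_{n\to\infty}\phi^p_n(y)/n\le\lambda_p(\alpha).
\end{equation}

\begin{defn}
A \emph{model of radius $\ep>0$} is a pair $q=(v,\theta)$, where $v\in C(\Sigma,\R^N)$, $\|v\|_\infty+\ep<\delta$, and $\theta$ is a probability measure on $B_\ep$ whose density is bounded and a.e.\ positive on $B_\ep$. Its controls are
\[
a_n=v(S^ns)+\xi_n,
\]
where the $\xi_n$ have law $\theta$ and are independent of each other and of $z$. When $z$ has law $m$, we denote by $\pi_q$ the law of $(s,\ba)$, by $\bP_q$ the law of $y(z,\ba)$, and by $\bE_q$ the corresponding expectation.

We write $q'\preceq q$ if $\|v'-v\|_\infty+\ep'\le\ep$, and $q'\prec q$ if the inequality is strict. Let $U_\eta$ be the uniform distribution on $B_\eta$, with $U_0$ the Dirac mass at $0$. For small $\eta\ge0$, the pair $q^\eta=(v,\theta*U_\eta)$ is a model of radius $\ep+\eta$.
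\end{defn}

For each model, $(z_n)$ is a Feller Markov chain on $Z$. By a \emph{stationary measure} we mean a stationary probability measure $\nu$ of this chain which projects onto $\mu$. The law $\hat\nu$ of $y(z,\ba)$, when $z$ has law $\nu$, is $G$-invariant. By Proposition~\ref{prop:step}(ii) there is $\Gamma\ge1$, depending only on a bound for the density of $\theta$, such that
\begin{equation}\label{eq:dens}
\text{the conditional law of $x_{n+1}$ given the past is at most }\Gamma\ell .
\end{equation}

\begin{prop}\label{prop:chain}
A model $q$ has finitely many ergodic stationary measures $\nu^i$. Their densities with respect to $m$ are at most $\Gamma$, and the sets $A_i$ where they are positive can be taken disjoint. Moreover:
\begin{itemize}
\item[(i)] $\bP_q$-almost surely, the chain enters some $A_i$ and remains there, and then $E_n\to\hat\nu^i$ and $\phi^p_n/n\to\lambda_p(\hat\nu^i)$;
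\item[(ii)] if $q'\preceq q$, then $\bP_{q'}$-almost surely the chain does not leave $A_i$ after entering it, and $A_i$ carries an ergodic stationary measure of $q'$;
\item[(iii)] if $z=(s,x)\in\supp\nu^i$ and $|a-v(s)|\le\ep$, then $(Ss,\Phi(z,a))\in\supp\nu^i$.
\end{itemize}
\end{prop}

\begin{proof}
By~\eqref{eq:dens}, every stationary measure is at most $\Gamma m$, and so is the law of each $z_n$. The stationary measures form a nonempty compact convex set. Since $\mu$ is ergodic, its extreme points are the ergodic stationary measures. The product of such a measure with the law of the noise is ergodic for the associated skew-product~\cite[Theorem I.2.1]{Ki}, so each $\hat\nu^i$ is ergodic and the $\nu^i$ are mutually singular. As $m(A_i)\ge1/\Gamma$, there are finitely many of them, and every stationary measure is a convex combination of them.

By stationarity, a step from $m$-almost any point of $A_i$ stays in $A_i$ almost surely. The same is true for $q'\preceq q$, whose transition probabilities are absolutely continuous with respect to those of $q$. Start the chain of $q'$ with the normalized restriction of $m$ to $A_i$. The Ces\`aro means of its laws have uniformly bounded densities vanishing outside $A_i$. A weak-$*$ limit point is invariant for the chain, and its projection on $\Sigma$ is invariant and absolutely continuous, hence equal to $\mu$. This proves (ii).

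The same argument with initial law $m$ shows that the non-decreasing sequence $\bP_q(z_n\in\bigcup_iA_i)$ tends to $1$. On the event $z_n\in A_i$, the law of $G^ny$ is absolutely continuous with respect to $\hat\nu^i$. Thus (i) follows from the theorems of Birkhoff and Kingman. Finally, (iii) follows from stationarity, the continuity of $\Phi$ and $\supp\theta=B_\ep$.
\end{proof}

\section{Linked points and the number of stationary measures}\label{sec:link}

In this section we bound the number of stationary measures by a quantity which survives when the noise is replaced by a deterministic forcing.

\begin{defn}
Let $s\in\Sigma$, $\ba\in B_\delta^{\N}$ and $\ep>0$. Two points of $X$ are \emph{$(s,\ba,\ep)$-linked} if, starting over $s$, they can be brought to the same point in the same number $n\ge1$ of steps, each using its own controls $b_j$ with $|b_j|<\delta$ and $|b_j-a_j|<\ep$. For a model $q=(v,\theta)$ of radius $\ep$, \emph{$q$-linked over $s$} means $(s,(v(S^ns))_n,\ep)$-linked.
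\end{defn}

Being linked is an open condition in $s$, $\ba$, $\ep$ and the two points, because Proposition~\ref{prop:step}(ii) allows us to adjust the last control. The same proposition shows that points at a distance less than a constant times $\delta$ are $(0,U_{\delta/2})$-linked over every $s$. We fix $R\ge1$ such that among any $R+1$ points of $X$ there are two this close.

Let $\W$ be the set of $(s,\ba,\ep)$ such that, among any $R+1$ points of $X$, two are $(s,\ba,\ep)$-linked. Since $X^{R+1}$ is compact, $\W$ is open. For a model $q$, the set
\[
W(q)=\{s\mid(s,(v(S^ns))_n,\ep)\in\W\}
\]
is open and satisfies $S^{-1}W(q)\subset W(q)$. Hence $\mu(W(q))$ is $0$ or $1$, and in the latter case we call $q$ \emph{regular}. The model $(0,U_{\delta/2})$ is regular. If $q'\preceq q$ and $q'$ is regular, then so is $q$.

\begin{prop}\label{prop:count}
Let $\nu$ and $\nu'$ be different ergodic stationary measures of $q$, with conditional measures $\nu_s$ and $\nu'_s$. For $\mu$-a.e.\ $s$, no point of $\supp\nu_s$ is $q$-linked over $s$ to a point of $\supp\nu'_s$. In particular, a regular model has at most $R$ ergodic stationary measures.
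\end{prop}

\begin{proof}
For a.e.\ $s$ and all $n$, the measures $\nu_{S^ns}$ and $\nu'_{S^ns}$ are mutually singular, and the chain transforms them into $\nu_{S^{n+1}s}$ and $\nu'_{S^{n+1}s}$. Suppose that two points of the supports are brought to $\bar x$ in $n$ steps. The position of the first one after $n-1$ steps lies in $\supp\nu_{S^{n-1}s}$. From every point near this position, the controls of $q$ reach all of a fixed ball around $\bar x$, by Proposition~\ref{prop:step}(ii). Since $\Phi$ is Lipschitz in the control, Lebesgue measure on this ball is absolutely continuous with respect to $\nu_{S^ns}$. The same holds for $\nu'_{S^ns}$ on some ball around $\bar x$, a contradiction.
\end{proof}

Linked points use unrelated controls. The next result shows that one common control sequence suffices, up to arbitrarily small corrections.

\begin{thm}\label{thm:sync}
Let $q=(v,\theta)$ be a regular model of radius $\ep$, and let $0<\eta<\delta-\|v\|_\infty-\ep$. Then there is $(s,\ba)\in\supp\pi_q$ with $(s,\ba,\eta)\in\W$.
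\end{thm}

\begin{proof}
Fix $s\in\supp\mu$ such that $S^ts\in W(q)$ for all $t\in\N$. A \emph{word} is a finite sequence $\bc=(c_j)$ of vectors with $|c_j|<\ep$. A \emph{move} acts on a finite family of points at time $t$ as follows. One chooses a word, common to all the points, and for each point its own corrections $b_j$ with $|b_j|<\eta$. One then applies the controls $v(S^{t+j}s)+c_j+b_j$. The empty move is allowed.

A pair of points at time $t$ is \emph{synchronizable} if some move makes them coincide. It is \emph{stable} if every move transforms it into a synchronizable pair. A family is \emph{free} if no two of its members form a synchronizable pair. Moves transform free families into free families.

Stability is transitive. Indeed, let $(x,x')$ and $(x',x'')$ be stable, and apply any move to $(x,x'')$, letting $x'$ follow the same word. A second move makes the images of $x$ and $x'$ coincide, while $x''$ follows its word. The resulting images of $x'$ and $x''$ are synchronizable, and hence so are those of $x$ and $x''$.

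By Proposition~\ref{prop:step} there is $\rho>0$ with the following property: if $|x-x'|<\rho$, then in one step a correction sends $x$ to the uncorrected image of $x'$. Free families thus have bounded cardinality. Choose one, $x^1,\dots,x^p$, of the largest cardinality among all times, and let $t$ be its time. Write $x^i[\bc]$ for the image of $x^i$ under the word $\bc$ without corrections.

Let $\bc$ and $\bc'$ be words of the same length with $|c_j-c'_j|<\eta$ for all $j$. We claim that $(x^1[\bc],x^1[\bc'])$ is stable. Otherwise, some move transforms it into a pair which is not synchronizable. Apply the word of this move to $x^2[\bc],\dots,x^p[\bc]$ as well. We obtain $p+1$ points. Deleting either of the first two leaves the image of $x^1,\dots,x^p$ under a move, since $\bc'-\bc$ is an admissible correction. The $p+1$ points are therefore free, which is impossible.

The words of a given length form a convex set. By transitivity, $(x^1[\bc],x^1[\bc'])$ is stable for \emph{any} two words of the same length. If $x^1$ and $x^2$ were $q$-linked over $S^ts$, we would have $x^1[\bc]=x^2[\bc']$ for two such words. The pair $(x^1[\bc'],x^2[\bc'])$ would then be stable, contrary to freeness. The same applies to any two indices, so $p\le R$. Consequently, at every time, any $R+1$ points include a synchronizable pair.

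It remains to find a single word. List the $(R+1)$-tuples of a finite $\rho$-net of $X$. Begin with the letter $0$. For each tuple in turn, append the word of a move which synchronizes two points of its current uncorrected image. Complete the resulting word with zeros, and put $a_n=v(S^ns)+c_n$. Then $(s,\ba)\in\supp\pi_q$. Corrections in the first step send any $R+1$ points to the image of a listed tuple, and hence $(s,\ba,\eta)\in\W$.
\end{proof}

We now select the class of models to be used. Among the regular models, let $q_*=(v_*,\theta_*)$ have the largest number $r\le R$ of ergodic stationary measures. From now on, $A_1,\dots,A_r$ denote the sets given by Proposition~\ref{prop:chain} for $q_*$, and
\[
\Q=\{q\mid q\text{ is regular and }q\prec q_*\}.
\]
This class is not empty: as $\W$ is open, it contains $(v_*,U_\ep)$ for $\ep$ slightly smaller than the radius of $q_*$.

By Proposition~\ref{prop:chain}(ii) and the maximality of $r$, each $q\in\Q$ has exactly one ergodic stationary measure $\nu^i(q)$ carried by each $A_i$, and no others. In particular,
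\begin{equation}\label{eq:trap}
\text{$\bP_q$-a.s., the chain enters some $A_i$, remains there, and }E_n\to\hat\nu^i(q).
\end{equation}
Put $K^i(q)=\supp\nu^i(q)$. Proposition~\ref{prop:chain}(ii) also gives $K^i(q')\subset K^i(q)$ whenever $q'\preceq q$ are in $\Q$.

\section{Continuity of the time averages}\label{sec:cont}

We introduce a notion of convergence which is weak enough for noise to be approximated by a forcing, and which still controls the time averages at all times.

\begin{defn}
Models $q_k=(v_k,\theta_k)$ converge \emph{tamely} to a model $q$ if $\pi_{q_k}\to\pi_q$ weakly and the densities of the $\theta_k$ are uniformly bounded.
\end{defn}

In this case the laws of $(z,a_0,\dots,a_n)$ converge weakly and have uniformly bounded densities with respect to the product of $m$ and Lebesgue measure. The densities therefore converge weakly-$*$ in $L^\infty$. Since each $M_n$ is a Borel function of $(z,a_0,\dots,a_n)$, we obtain
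\begin{equation}\label{eq:borel}
\bE_{q_k}g\to\bE_qg
\end{equation}
for every bounded Borel function $g$ of finitely many coordinates of $\Y$, and for every uniform limit of such functions. Note also that, if $q_k\to q$ tamely and $\zeta_k\to\zeta\ge0$, then $q_k^{\zeta_k}\to q^\zeta$ tamely whenever these are models.

\begin{prop}\label{prop:freeze}
Let $q=(v,\theta)\in\Q$ have radius $\ep$, and let $\eta>0$ be such that $q^\eta\in\Q$. There are $w_k\in C(\Sigma,B_\ep)$ such that the models $q_k=(v+w_k,U_\eta)$ belong to $\Q$, satisfy $q_k\preceq q^\eta$, and converge tamely to $q^\eta$.
\end{prop}

\begin{proof}
Since $\mu$ is ergodic and has no atoms, for $\mu\otimes\mu$-a.e.\ $(s,s')$ all the points $S^ns$ and $S^ns'$, $n\in\N$, are distinct. Partition $\Sigma$ into finitely many Borel sets of diameter at most $\rho$. Let $w$ be constant on each of them, with independent values of law $\theta$. For a continuous function $\psi$, consider the random variable
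\[
\int\psi\big(s,w(s),\dots,w(S^ns)\big)\,d\mu(s).
\]
The values of $w$ at points more than $\rho$ apart are independent. Hence, as $\rho\to0$, its first two moments tend to $\int\psi\,d(\mu\otimes\theta^{n+1})$ and to the square of this number. Thus any finitely many of these integrals are approximated by some realization of $w$. By the theorems of Lusin and Tietze, this realization can be replaced by a continuous function with values in $B_\ep$.

We obtain $w_k\in C(\Sigma,B_\ep)$ such that the law of $(s,((v+w_k)(S^ns))_n)$ converges weakly to $\pi_q$. It follows that $q_k\to q^\eta$ tamely, and clearly $q_k\preceq q^\eta$. By Theorem~\ref{thm:sync}, the open set $\{(s,\ba)\mid(s,\ba,\eta)\in\W\}$ has positive $\pi_q$-measure. Therefore $\mu(W(q_k))>0$ for large $k$, so that $q_k$ is regular.
\end{proof}

\begin{defn}
Let $I(z)=\{i\}$ if $z\in A_i$, and $I(z)=\{1,\dots,r\}$ if $z$ lies in none of these sets. A \emph{deviation} is a function on $\Y$ of the form
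\begin{equation}\label{eq:dev}
\Delta(y)=\min_{i\in I(z_0)}\Big(g^i(y)+\sup_{n\ge T}d\big(E_n(y),\alpha^i\big)\Big),
\end{equation}
where $T\ge1$, the $\alpha^i$ are probability measures, and the $g^i\ge0$ are bounded lower semicontinuous functions of finitely many coordinates.
\end{defn}

\begin{rmk}\label{rmk:lsc}
Let $\bP_k\to\bP$ weakly on $\Y$, all these measures projecting onto $m$. Approximating indicator functions in $L^1(m)$, we see that their restrictions to $\{z_0\in A\}$ also converge weakly, for any Borel set $A\subset Z$. On each set where $I(z_0)$ is constant, $\Delta$ agrees with a bounded lower semicontinuous function on $\Y$. Hence $\int\Delta\,d\bP\le\liminf_k\int\Delta\,d\bP_k$.
\end{rmk}

\begin{thm}\label{thm:cont}
Let $q_k\to q$ tamely, all these models being in $\Q$. Then:
\begin{itemize}
\item[(i)] $\hat\nu^i(q_k)\to\hat\nu^i(q)$ weakly, and the laws of $(z_0,a_0)$ under these measures converge on every Borel set;
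\item[(ii)] $\bE_{q_k}\Delta\to\bE_q\Delta$ for every deviation $\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
Take a common constant $\Gamma$ in~\eqref{eq:dens}, and fix $\gamma>0$. We first prove that there is $T'$ such that, for all large $k$,
\begin{equation}\label{eq:unif}
\bP_{q_k}\Big(\exists\,i:\ z_{T'}\in A_i,\ \sup_{n\ge T'}d\big(E_n,\hat\nu^i(q)\big)\le4\gamma\Big)\ge1-3\gamma .
\end{equation}

Let $y^\tau$ be obtained from $y$ by replacing $(a_n,M_n)$ by $(0,\mathrm{Id})$ for $n\ge\tau-1$. By the choice of $d$, we have $d(E_\tau(y),E_\tau(y^\tau))\to0$ uniformly in $y$ as $\tau\to\infty$. Put
\[
H(y)=\sum_i\mathbf 1_{A_i}(z_0)\,d\big(E_\tau(y^\tau),\hat\nu^i(q)\big).
\]
By~\eqref{eq:trap} we can choose $n_0\ge1$ and $\tau$ so that
\[
\bP_q\Big(z_{n_0}\in\bigcup_iA_i\Big)>1-\gamma,\qquad \Gamma\,\bE_qH<\gamma^2,\qquad \sup_yd\big(E_\tau(y),E_\tau(y^\tau)\big)<\gamma .
\]
By~\eqref{eq:borel}, the first two inequalities also hold for $q_k$ when $k$ is large. Fix such a $k$, and let $\beta(s)=\bE_{q_k}(H\mid s)$.

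Put $n_j=n_0+j\tau$ and $H_j=H\circ G^{n_j}$, and let $\mathcal F_j$ be generated by $z_0,a_0,\dots,a_{n_j-2}$. Then $H_j$ is $\mathcal F_{j+1}$-measurable. Given $\mathcal F_j$, the law of $x_{n_j}$ is at most $\Gamma\ell$, and the later noise is independent of it. Hence
\[
\bE_{q_k}(H_j\mid\mathcal F_j)\le\Gamma\beta(S^{n_j}s).
\]
The maximal ergodic inequality for $S^\tau$ shows that, outside a set of probability at most $\Gamma\gamma^{-1}\int\beta\,d\mu<\gamma$,
\[
\frac1J\sum_{j<J}\Gamma\beta(S^{n_j}s)\le\gamma\qquad\text{for all }J\ge1 .
\]
Choose $J_0$ with $\sum_{J\ge J_0}e^{-\gamma^2J/2}<\gamma$. By the Azuma--Hoeffding inequality, outside another set of probability at most $\gamma$,
\[
\frac1J\sum_{j<J}\big(H_j-\bE_{q_k}(H_j\mid\mathcal F_j)\big)\le\gamma\qquad\text{for all }J\ge J_0 .
\]
Outside these two sets, suppose that $z_{n_0}\in A_i$. Then $z_{n_j}\in A_i$ for all $j$, almost surely, and the convexity of $d$ gives
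\[
d\big(E_n,\hat\nu^i(q)\big)\le3\gamma+\frac{n_0+\tau}{n}\qquad\text{for }n\ge n_0+J_0\tau .
\]
Since $n_0$, $\tau$ and $J_0$ do not depend on $k$, this proves~\eqref{eq:unif}, for every sufficiently large $T'$.

(i) If $3\gamma<m(A_i)$, the event in~\eqref{eq:unif} meets $\{z_0\in A_i\}$ in a set of positive measure. By~\eqref{eq:trap}, $d(\hat\nu^i(q_k),\hat\nu^i(q))\le4\gamma$. The laws of $(z_0,a_0)$ have uniformly bounded densities, so they converge on Borel sets.

(ii) Take $T'\ge T$, and let $\Delta'$ be obtained by restricting the supremum in~\eqref{eq:dev} to $T\le n\le T'$. Then~\eqref{eq:borel} applies to $\Delta'$, and
\[
0\le\Delta-\Delta'\le\sup_{n\ge T'}d(E_n,E_{T'}).
\]
By~\eqref{eq:unif}, the expectation of the right-hand side is at most $11\gamma$ for $q_k$ with $k$ large. The same holds for $q$ if $T'$ is large. As $\gamma$ is arbitrary, the proof is complete.
\end{proof}

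\section{Removal of the noise}\label{sec:proof}

We say that $\V\subset\Q$ is \emph{persistent} if each $q\in\V$ has the following two properties:
\begin{itemize}
\item[(P1)] $q^\eta\in\V$ for all small $\eta>0$;
\item[(P2)] if $q_k\in\Q$, $q_k\preceq q$ and $q_k\to q$ tamely, then $q_k\in\V$ for large $k$.
\end{itemize}
The class $\Q$ is persistent. By (P1), Proposition~\ref{prop:freeze} and (P2) applied to $q^\eta$, every nonempty persistent set contains models of arbitrarily small radius.

The ergodic measures of $G$ are the extreme points of a compact metrizable convex set, so they form a $G_\delta$ subset of the invariant measures. We write it as $\bigcap_{j\ge1}\mathcal O_j$, with $\mathcal O_j$ open.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. The induction.} We construct nonempty persistent sets $\Q=\V_0\supset\V_1\supset\cdots$ and models $q_j=(v_j,\theta_j)\in\V_j$. Suppose that $\V_{j-1}$ is given, and take $q\in\V_{j-1}$ of radius less than $2^{-j}$.

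The compact sets $K^i(q^\eta)$ increase with $\eta$. They are therefore continuous in the Hausdorff metric except at countably many values of $\eta$, as one sees from the monotone functions $\eta\mapsto\operatorname{dist}(z,K^i(q^\eta))$ with $z$ in a countable dense set. Let $q_j=q^\eta$, where $\eta$ is a point of continuity for all $i$, so small that $q_j\in\V_{j-1}$ and its radius $\ep_j$ is less than $2^{-j}$. Put $\alpha^i_j=\hat\nu^i(q_j)$. We make four choices.

First, $K^i(q_j^\rho)=K^i(q^{\eta+\rho})$, since each of these two models precedes the other for $\preceq$. Hence there is $0<\rho_j<2^{-j}$ such that $q_j^{2\rho_j}\in\Q$ and each set $K^i_j=K^i(q_j^{\rho_j})$ lies within distance $2^{-j}$ of $K^i(q_j)$.

Second, let $\Delta_j$ be the deviation~\eqref{eq:dev} with $\alpha^i=\alpha^i_j$, $T=T_j$ and
\[
g^i=\mathbf 1_{Z\setminus K^i_j}(z_{T_j})+\sum_{p=1}^N\big|\phi^p_{T_j}/T_j-\lambda_p(\alpha^i_j)\big| .
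\]
By Proposition~\ref{prop:chain}(i), we can choose $T_j\ge j$ with $\bE_{q_j}\Delta_j<2^{-j}$. By Theorem~\ref{thm:cont}(ii), there is $0<\zeta_j\le\rho_j$ such that this inequality also holds for $q_j^\zeta$, $0\le\zeta\le\zeta_j$.

Third, the law of $(z_0,a_0)$ under $\alpha^i_j$ is absolutely continuous, so it gives zero mass to $\mathcal E$. By Lusin's theorem there is an open set $O_j\supset\mathcal E$ in $Z\times B_\delta$, outside which $\Psi$ is continuous, such that $\alpha^i_j((z_0,a_0)\in O_j)<2^{-j}$ for all $i$.

Fourth, choose pairwise disjoint closed balls $\mathcal N^i_j\subset\mathcal O_j$ in the space of $G$-invariant measures, centered at $\alpha^i_j$ and with positive radii less than $2^{-j}$. We take them so small that every $\alpha\in\mathcal N^i_j$ has two properties: $\lambda_p(\alpha)\le\lambda_p(\alpha^i_j)+2^{-j}$ for all $p$, and $K^i(q_j)$ lies within distance $2^{-j}$ of the support of the projection of $\alpha$ on $Z$.

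Let $\V_j$ be the set of $q\in\V_{j-1}$ such that
\begin{itemize}
\item[(a)] $q\prec q_j^{\rho_j}$;
\item[(b)] $\bE_{q^\zeta}\Delta_j<2^{-j}$ for all $0\le\zeta\le\zeta_j$;
\item[(c)] $\hat\nu^i(q)((z_0,a_0)\in O_j)<2^{-j}$ for all $i$;
\item[(d)] $\hat\nu^i(q)$ lies in the interior of $\mathcal N^i_j$ for all $i$.
\end{itemize}
Condition (a) and $q_j^{2\rho_j}\in\Q$ guarantee that $q^\zeta\in\Q$ in (b). The set $\V_j$ contains $q_j$, and it is persistent. Indeed, (a) is clearly preserved in (P1) and (P2), and (c) and (d) are preserved by Theorem~\ref{thm:cont}(i). Suppose that (b) failed along a sequence $\tilde q_k$ satisfying (a) and converging tamely to $q\in\V_j$, at values $\tilde\zeta_k\to\zeta$. Then $\tilde q_k^{\tilde\zeta_k}\to q^\zeta$ tamely, and Theorem~\ref{thm:cont}(ii) would contradict (b) for $q$.

\smallskip
\emph{Step 2. The limit.} For $k\ge j$, condition (a) gives $\|v_k-v_j\|_\infty<\ep_j+\rho_j<2^{1-j}$. Thus $v_k$ converges uniformly to a continuous function $v$, with
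\begin{equation}\label{eq:vlim}
\|v-v_j\|_\infty\le\ep_j+\rho_j\qquad\text{and}\qquad\|v\|_\infty<\delta .
\end{equation}
By (d), $\hat\nu^i(q_k)$ converges to a measure $\alpha^i\in\bigcap_j\mathcal N^i_j$. These $r$ measures are distinct and ergodic, and they project onto $\mu$.

Under $\alpha^i$ we have $a_n=v(S^ns)$ almost surely, because $v_k\to v$ and $\ep_k\to0$. By (c), the closed set
\[
\{y\mid(z_0,a_0)\notin O_j,\ M_0=\Psi(z_0,a_0)\}
\]
has $\alpha^i$-measure at least $1-2^{-j}$, for every $j$. By invariance, $\alpha^i$-almost surely $(z_n,a_n)\notin\mathcal E$ and $M_n=\Psi(z_n,a_n)$ for all $n$. Hence $\alpha^i$ is determined by its projection $\bar\nu^i$ on $Z$. The measures $\bar\nu^i$ are distinct, and ergodic for the map $F(z)=(Ss,\Phi(z,v(s)))$.

For $0\le\zeta\le\rho_1$, let $\bP^\zeta$ be the law of $y(z,\ba)$ when $z$ has law $m$ and $a_n=v(S^ns)+\zeta\xi_n$, with the $\xi_n$ independent and uniform in $B_1$. Proposition~\ref{prop:step}(iv) gives $\bP_{q_k^\zeta}\to\bP^\zeta$ weakly. By (b) and Remark~\ref{rmk:lsc},
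\begin{equation}\label{eq:key}
\int\Delta_j\,d\bP^\zeta\le2^{-j}\qquad\text{for }0\le\zeta\le\min(\zeta_j,\rho_1).
\end{equation}

\smallskip
\emph{Step 3. Almost every orbit.} Take $\zeta=0$ in~\eqref{eq:key}. For $m$-a.e.\ $z$ we have $\Delta_j\to0$ on the corresponding path. Some $i\in I(z)$ attains the minimum defining $\Delta_j$ for infinitely many $j$, and we let $j\to\infty$ along those values. Since
\[
\limsup_{n\to\infty}d(E_n,\alpha^i)\le\Delta_j+2^{-j},
\]
we obtain $E_n\to\alpha^i$. In particular, this holds with the index $i$ for a.e.\ $z\in A_i$, and $m(A_i)>0$.

Next, $z_{T_j}\in K^i_j$ as soon as $\Delta_j<1$. The set $K^i_j$ is forward invariant under $F$, by~\eqref{eq:vlim} and Proposition~\ref{prop:chain}(iii). It lies within distance $2^{1-j}$ of $\supp\bar\nu^i$. So the omega-limit set of $z$ is contained in $\supp\bar\nu^i$, and the opposite inclusion follows from $E_n\to\alpha^i$.

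Finally,
\[
\phi^p_{T_j}/T_j\ge\lambda_p(\alpha^i_j)-\Delta_j\ge\lambda_p(\alpha^i)-2^{-j}-\Delta_j .
\]
Together with~\eqref{eq:upper}, this gives $\limsup_n\phi^p_n/n=\lambda_p(\alpha^i)$. By Proposition~\ref{prop:step}(i) and (iii), the path of a.e.\ $z$ also satisfies $(z_n,a_n)\notin\mathcal E$ for all $n$.

\smallskip
\emph{Step 4. Stochastic stability.} Let $0<\zeta\le\rho_1$. By~\eqref{eq:vlim},
\[
q_j\preceq(v,U_\zeta)\preceq q_1^{2\rho_1}\qquad\text{for large }j,
\]
so $(v,U_\zeta)\in\Q$. By~\eqref{eq:trap}, its averages $E_n$ converge almost surely to a limit $L_\zeta$, equal to one of the measures $\alpha^i_\zeta=\hat\nu^i(v,U_\zeta)$. Let $L_0$ be the limit found in Step~3. We realize all the paths with the same $z$ and $\xi_n$.

By~\eqref{eq:key}, the expectation of $d(L_\zeta,E_{T_j})$ is at most $2^{1-j}$ for all small $\zeta\ge0$. For fixed $j$, the measure $E_{T_j}$ is continuous in probability at $\zeta=0$, by Proposition~\ref{prop:step}(iv). Therefore $L_\zeta\to L_0$ in probability. On $\{z\in A_i\}$ this says that $\alpha^i_\zeta\to\alpha^i$. As the $\alpha^i$ are distinct, the indices selected by $L_\zeta$ and $L_0$ agree with probability tending to $1$.

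\smallskip
\emph{Step 5. Continuous time.} Define $u$ by~\eqref{eq:uv}. For a probability measure $\alpha$ on $\Y$, define $\alpha^\sharp$ on $\Omega\times X$ by
\[
\int\psi\,d\alpha^\sharp=\int\frac1h\int_0^h\psi\big(s{\cdot}t,x(t;z_0,a_0)\big)\,dt\,d\alpha(y).
\]
The map $\alpha\mapsto\alpha^\sharp$ is weakly continuous, and $E_n(y)^\sharp$ is the time average of the corresponding solution over $[0,nh]$. Put $\nu^i=(\alpha^i)^\sharp$ and $\nu^i_\zeta=(\alpha^i_\zeta)^\sharp$.

Since $F=\Pi_h|_Z$, the measure $\nu^i$ is the suspension of $\bar\nu^i$. So the $\nu^i$ are distinct, ergodic, project onto $\PP$, and
\[
\supp\nu^i=\bigcup_{0\le t\le h}\Pi_t(\supp\bar\nu^i),\qquad \lambda_p(\alpha^i)=h\,(\chi^i_1+\dots+\chi^i_p).
\]
By Proposition~\ref{prop:step}(i), the first arrival in $Z$ of a point with law $\PP\otimes\ell$ has a law absolutely continuous with respect to $m$. For the same reason, $\bigcup_{0\le t<h}\Pi_t(A_i)$ has positive $\PP\otimes\ell$ measure, and it lies in the basin of $\nu^i$ up to a null set. Proposition~\ref{prop:step}(iii) and its proof apply equally to the initial segment before the arrival in $Z$. Assertions (i), (ii) and (iii) now follow from Steps 2, 3 and 4, and (i) excludes any other physical measure.
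\end{proof}

\begin{rmk}
The proof gives $r\le R\le C\delta^{-N}$, with $C$ independent of $\delta$. Since $\kappa$ is chosen before $\delta$, any given number of time derivatives of the forcing can also be made arbitrarily small.
\end{rmk}

\section{Almost periodic equations and incompressible flows}\label{sec:appl}

If $u_0\in C(\Omega,\R^N)$ and $\|u_0\|_\infty<\delta_0$, the family $f_\omega(t,x)+u_0(\omega{\cdot}t)$ satisfies (H1)--(H3) with a smaller $\delta_0$. Theorem~\ref{thm:main} therefore yields the density statement announced in the introduction.

\begin{cor}
Under {\rm (H1)--(H3)}, the forcing terms for which the conclusions of Theorem~{\rm\ref{thm:main}} hold are dense in the ball of radius $\delta_0$ of $C(\Omega,\R^N)$. If $\Omega$ is an almost periodic minimal flow, these forcing terms are Bohr almost periodic, with frequencies in the module of $\Omega$.
\end{cor}

In the conservative case there is a single physical measure, and density improves to genericity.

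\begin{cor}
Assume {\rm (H1)} and {\rm (H2)}, with $X=\T^N$ and $\operatorname{div}_xf_\omega=0$ a.e.\ for every $\omega$. Then $\PP\otimes\ell$ is ergodic for~\eqref{eq:main} for all $u$ in a dense $G_\delta$ subset of $C(\Omega,\R^N)$.
\end{cor}

\begin{proof}
Every step map preserves $\ell$, so $m$ is stationary for $q_*$. For a.e.\ $s$, the nonempty closed sets $\supp\nu^i(q_*)_s$ of its ergodic stationary measures therefore cover $\T^N$. They are disjoint by Proposition~\ref{prop:count}, because a point is linked to itself. Since $\T^N$ is connected, $r=1$.

Thus almost every point lies in the basin of $\nu^1$. As $\PP\otimes\ell$ is invariant, it equals $\nu^1$ and is ergodic. Applying this to $f_\omega+u_0$ for any $u_0$ proves density. Ergodicity is equivalent to
\[
\inf_{T>0}\Big\|\frac1T\int_0^T\psi\circ\Pi_t\,dt-\int\psi\,d(\PP\otimes\ell)\Big\|_{L^1}=0
\]
for all $\psi$ in a countable dense subset of $C(\Omega\times X)$. For fixed $T$ and $\psi$ the norm is continuous in $u$, so this condition defines a $G_\delta$ set.
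\end{proof}

We close with an autonomous equation to which two frequencies are added.

\begin{exmpl}
Let $f$ be the Lorenz vector field
\[
f(x)=\big(\sigma(x_2-x_1),\ \varrho x_1-x_2-x_1x_3,\ x_1x_2-\beta x_3\big),
\]
with arbitrary positive parameters, and let $x_*=(0,0,\varrho+\sigma)$. Then
\[
\langle f(x),x-x_*\rangle=-\sigma x_1^2-x_2^2-\beta x_3^2+\beta(\varrho+\sigma)x_3 .
\]
Hence a large ball $X$ centered at $x_*$ satisfies (H3) with $\delta_0=1$, and it absorbs every solution of the forced equations. Fix an irrational number $\gamma$, and take $\Omega=\T^2$ with the linear flow of direction $(1,\gamma)$.

Theorem~\ref{thm:main} provides an arbitrarily small $u\in C(\T^2,\R^3)$. By Fubini's theorem, after translating $u$ we may assume that its conclusions hold for a.e.\ $x_0\in X$ over each of the points $(n,\gamma n)$, $n\in\N$. Therefore Lebesgue almost every solution in $\R^3$ of
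\[
\dot x=f(x)+u(t,\gamma t)
\]
has an asymptotic distribution, and only finitely many such distributions occur outside a null set. No information on the dynamics of the unforced system is needed, and the same argument applies to any locally Lipschitz vector field with a ball having these two properties.
\end{exmpl}

\begin{thebibliography}{99}
\bibitem{AK} \textsc{D.V. Anosov, A.B. Katok}: New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} \textbf{23} (1970), 1--35.
\bibitem{Ara} \textsc{V. Ara\'ujo}: Attractors and time averages for random maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{17} (2000), 307--369.
\bibitem{Art} \textsc{Z. Artstein}: Topological dynamics of an ordinary differential equation, \emph{J. Differential Equations} \textbf{23} (1977), 216--223.
\bibitem{Ber} \textsc{P. Berger}: Generic family with robustly infinitely many sinks, \emph{Invent. Math.} \textbf{205} (2016), 121--172.
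\bibitem{Cog} \textsc{R. Cogburn}: The ergodic theory of Markov chains in random environments, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66} (1984), 109--128.
\bibitem{CKK} \textsc{K. Culik, J. Karhum\"aki, J. Kari}: A note on synchronized automata and road coloring problem, \emph{Internat. J. Found. Comput. Sci.} \textbf{13} (2002), 459--471.
\bibitem{GK} \textsc{P. Gao, S. Kuksin}: Long-time behaviour of dynamical systems driven by bounded mixing noises, arXiv:2607.05981 (2026).
\bibitem{GW} \textsc{S. Glasner, B. Weiss}: On the construction of minimal skew products, \emph{Israel J. Math.} \textbf{34} (1979), 321--336.
\bibitem{Ki} \textsc{Y. Kifer}: \emph{Ergodic Theory of Random Transformations}, Birkh\"auser, Boston, 1986.
\bibitem{KSS} \textsc{O. Kozlovski, W. Shen, S. van Strien}: Density of hyperbolicity in dimension one, \emph{Ann. of Math.} \textbf{166} (2007), 145--182.
\bibitem{LNO1} \textsc{I.P. Longo, S. Novo, R. Obaya}: Topologies of $L^p_{loc}$ type for Carath\'eodory functions with applications in non-autonomous differential equations, arXiv:1705.00926 (2017).
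\bibitem{LNO2} \textsc{I.P. Longo, S. Novo, R. Obaya}: Weak topologies for Carath\'eodory differential equations. Continuous dependence, exponential dichotomy and attractors, arXiv:1709.06343 (2017).
\bibitem{MS} \textsc{R.K. Miller, G. Sell}: Volterra Integral Equations and Topological Dynamics, \emph{Mem. Amer. Math. Soc.}, no. 102, 1970.
\bibitem{Ner} \textsc{M.G. Nerurkar}: On the construction of smooth ergodic skew-products, \emph{Ergodic Theory Dynam. Systems} \textbf{8} (1988), 311--326.
\bibitem{New} \textsc{S.E. Newhouse}: Diffeomorphisms with infinitely many sinks, \emph{Topology} \textbf{13} (1974), 9--18.
\bibitem{P a1} \textsc{J. Palis}: A global view of dynamics and a conjecture on the denseness of finitude of attractors, \emph{Ast\'erisque} \textbf{261} (2000), 335--347.
\bibitem{Pa2} \textsc{J. Palis}: A global perspective for non-conservative dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{22} (2005), 485--507.
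\bibitem{SY} \textsc{W. Shen, Y. Yi}: Almost automorphic and almost periodic dynamics in skew-product semiflows, \emph{Mem. Amer. Math. Soc.} \textbf{136}, no. 647, 1998.
\bibitem{Ts} \textsc{M. Tsujii}: Physical measures for partially hyperbolic surface endomorphisms, \emph{Acta Math.} \textbf{194} (2005), 37--132.
\end{thebibliography}
\end{document}
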